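\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}

\newcommand{\U}{\operatorname{U}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Noetherian semigroup algebras of finite global dimension:\\
structure and finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a submonoid of a polycyclic-by-finite group such that $K[S]$ is
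Noetherian and of finite global dimension. It is shown that $S$ is the inverse
image of $\mathbb{N}^{n}$ under a cocycle with values in $\mathbb{Z}^{n}$, that
$S$ is generated by elements with values in $\{0,1\}^{n}$, and that $n$ is
bounded in terms of the rank of $S$ modulo its units. Consequently, up to
cocycle twist, each global dimension contains only finitely many connected
graded Noetherian domains with binomial relations. No restriction is placed on
the number or the degrees of the generators and relations. This extends the
structure theory of monoids of $I$-type, due to Gateva-Ivanova and Van den
Bergh, to relations of arbitrary degree.
\end{abstract}

\section{Introduction}

Semigroup algebras $K[S]$ over a field $K$ are a source of concrete Noetherian
maximal orders (see \cite{book} for an account). For submonoids of
polycyclic-by-finite groups, Jespers and Okni\'nski \cite{JO} determined when
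$K[S]$ is Noetherian. Goffa, Jespers and Okni\'nski \cite{GJO1,GJO2} then
described when it is a prime maximal order, building on Brown's theorem for
group algebras \cite{Brown}. The examples behind much of this work are the
monoids of $I$-type of Gateva-Ivanova and Van den Bergh \cite{GV}. These are
the submonoids of $\mathbb{N}^{d}\rtimes\Sym_{d}$ that project bijectively onto
$\mathbb{N}^{d}$ (see \cite{JOI}). They have $d$ generators and quadratic
relations, and their algebras are Noetherian domains of global dimension $d$.
Thus they are noncommutative analogues of polynomial rings.

It is natural to ask which other monoids have this property. In the
commutative case there are none, if the unit group is trivial. In general there
are others already in dimension three, namely
\begin{equation}\label{examples}
\langle x,y\mid x^{2}y=yx^{2},\ xy^{2}=y^{2}x\rangle,\qquad
\langle x,y\mid y^{2}=xyx,\ x^{5}=yxy\rangle .
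\end{equation}
The first gives one of the cubic algebras of Artin and Schelter \cite{AS}. The
second was studied by Smith \cite{Smith}. Artin--Schelter regular algebras have
been classified in dimension three \cite{AS,ATV,Ste}, but not beyond; we refer
to the survey \cite{Rog}, and to \cite{Bha} for recent work on quadratic
binomial examples in dimension four. To our knowledge, no bound valid in all
dimensions was known for the number of generators or the length of the
relations of a regular algebra with binomial relations.

In this paper we show that finite global dimension forces a generalized
$I$-structure. The lattice $\mathbb{Z}^{d}$ has to be replaced by a subset of a
larger lattice $\mathbb{Z}^{n}$. The two main points are that all generators
and relations lie in the unit cube, and that $n$ is bounded in terms of $d$
(Theorem~\ref{main}). It follows that in each dimension there are only finitely
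many such monoids with trivial unit group. For arbitrary units, $S$ is an
inverse image of one of finitely many monoids. We deduce a finiteness theorem
for binomial algebras that does not assume an embedding into a group
(Corollary~\ref{binomial}). We also show that finite global dimension implies
that $S$ is a maximal order and satisfies the invariance condition assumed in
\cite{GJO2} (Corollary~\ref{maximal}).

Several ideas are taken from elsewhere. Proposition~\ref{CM} adapts the
arguments of Brown and Hajarnavis \cite{BH} on homologically homogeneous rings;
for connected graded PI algebras compare Stafford and Zhang \cite{StZ}. The
ring $\Lambda$ used below is a toric order, of the kind that appears in work on
toric noncommutative crepant resolutions \cite{Boc,CQ}. The unit cube property
is the analogue of the result of Craw and Quintero V\'elez \cite{CQ} that the
arrows of a consistent toric algebra lie in anticanonical cycles. The bound on
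$n$ is inspired by the fact that the summands of a noncommutative resolution
generate the class group \cite{DITV}. What makes finiteness possible here is
that the group of quotients permutes these summands transitively.

\section{Submonoids of polycyclic-by-finite groups}

Let $S$ be a submonoid of a polycyclic-by-finite group such that $K[S]$ is
Noetherian, and put $U=\U(S)$. We use the following results of \cite{JO} and
\cite[Introduction and Lemma~1.2]{GJO1}. The Noetherian property is equivalent
to the ascending chain condition on right ideals of $S$. The monoid $S$ has a
group of quotients $G$. If $H$ has finite index in $G$, then $S\cap H$ is
finitely generated and $K[S]$ is a finitely generated left $K[S\cap H]$-module.
Finally, such an $H$ can be chosen normal, with $S\cap H$ invariant under
conjugation by $G$ and with $H/F$ abelian, where $F=U\cap H$.

After shrinking $H$ we may assume that $N=H/F$ is free abelian. Its rank $d$ is
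the difference of the Hirsch lengths of $G$ and $U$; we call it the {\em rank}
of $S$. If $d=0$ then $S$ is a group, so we assume $d\geq 1$. The monoid
$B=(S\cap H)/F$ is finitely generated and $G$-invariant, has trivial units and
generates the group $N$. So it spans a pointed rational cone in
$N\otimes\mathbb{R}$. Let $v_{1},\ldots,v_{n}\colon N\to\mathbb{Z}$ be the
primitive inner normals of the facets of this cone, and put
$B_{i}=\{a\in B\mid v_{i}(a)=0\}$. Choose $c_{i}\in B_{i}$ with $v_{j}(c_{i})>0$
for all $j\neq i$. Conjugation by $g\in G$ maps $B_{i}$ onto $B_{\sigma_{g}(i)}$
for a permutation $\sigma_{g}$.

Let $Q$ be the finite group of automorphisms of $N$ induced by $G$. It fixes
$v=v_{1}+\cdots+v_{n}$, so it acts faithfully on $\ker v$. By Minkowski's lemma
it embeds into $\GL_{d-1}(\mathbb{F}_{3})$. Hence
\begin{equation}\label{mink}
|Q|\leq 3^{(d-1)^{2}}.
\end{equation}
Composing the transfer $G/F\to N$ with $v$, we get a homomorphism
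$\deg\colon G\to\mathbb{Z}$. It vanishes on $U$ and is positive on
$S\setminus U$, because every element of $S$ has a power in $S\cap H$.

We work with the poset $X=\{gU\mid g\in G\}$, where $gU\leq hU$ if
$g^{-1}h\in S$. Put $o=U\in X$. The group $G$ acts transitively on $X$ by order
automorphisms, and $\deg$ is strictly increasing on $X$. The subgroup $F$ acts
trivially and $N$ acts freely, with finitely many orbits. For $x,y\in X$ let
$$E(x,y)=\{a\in N\mid x\leq ay\}.$$
Then $E(x,x)=B$. In general $E(x,y)$ is a nonempty finite union of translates
of $B$, since $S$ meets each coset of $H$ in a nonempty finite union of sets
$(S\cap H)s$. In particular, any two elements of $X$ have a common upper bound
and a common lower bound.

Let $x_{1},\ldots,x_{r}$ represent the $N$-orbits on $X$, and put
$$\Lambda=\bigoplus_{k,l}K[E(x_{k},x_{l})]\,e_{kl}\subseteq M_{r}(K[N]).$$
This ring is a finitely generated module over its central subalgebra $A=K[B]$.
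Let $\m$ be the ideal of $A$ spanned by $B\setminus\{1\}$. Depth and local
cohomology always refer to $\m$. A nonzero finitely generated module of depth
$d$ is called maximal Cohen--Macaulay. The ring $\Lambda$ is $N$-graded. It is
also $\mathbb{N}$-graded, with $ae_{kl}$ in degree $\deg(ax_{l})-\deg x_{k}$,
and then $\Lambda_{0}=K^{r}$.

An $N$-graded right $\Lambda$-module $M$ is the same thing as a family of vector
spaces $M_{x}$, $x\in X$, with compatible maps $M_{x}\to M_{y}$ for $x\leq y$.
We give $M_{x}$ the degree $\deg x$. Left modules are described in the same
way, with the maps reversed. Among the $N$-graded right modules, the simple
ones are the one-dimensional modules $L_{x}$ supported at $x$, and the
indecomposable projective ones are the modules $P_{x}$ with basis
$\{y\mid y\geq x\}$. The indecomposable projective left modules $P'_{x}$ have
basis $\{y\mid y\leq x\}$. The main theorem rests on the following two
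propositions.

\begin{proposition}\label{CM}
Assume that $K[S]$ has finite global dimension. Then every $L_{x}$ has
projective dimension $d$, and every $P_{x}$ is maximal Cohen--Macaulay. Every
$N$-graded maximal Cohen--Macaulay left or right $\Lambda$-module is
projective.
\end{proposition}
\begin{proof}
For $x\leq y$ let $\mathcal{C}(x,y)$ be the complex that has the chains
$x=y_{0}<\cdots<y_{j}=y$ as a basis in degree $j$. Its differential is the
alternating sum of the omissions of inner terms. The normalized bar resolution
of $\Lambda$ over $\Lambda_{0}$ shows that $\dim H_{j}(\mathcal{C}(x,y))$ is the
multiplicity of $P_{y}$ in the $j$-th term of the minimal resolution of $L_{x}$.

The ideal $K[S\setminus U]$ is free over $K[U]$ on both sides. So the normalized
bar resolution of $K[S]$ over $K[U]$ is a free resolution of the right module
$K[U]$. Tensor it with the left module $K$ on which $U$ acts trivially and
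$S\setminus U$ acts as zero. Sending $s_{1}\otimes\cdots\otimes s_{j}$ to the
chain $o<s_{1}o<\cdots<s_{1}\cdots s_{j}o$, we get
\begin{equation}\label{tor}
\Tor_{j}^{K[S]}(K[U],K)\cong\bigoplus_{y\geq o}H_{j}(\mathcal{C}(o,y)).
\end{equation}
Hence $L_{o}$ has finite projective dimension, say $p$. By transitivity all
graded simple modules, left and right, have projective dimension $p$. So $p$ is
the graded global dimension of $\Lambda$ on both sides.

Again by transitivity, $t=\depth P_{x}$ does not depend on $x$, and
$1\leq t\leq d$. For the same reason the top degree of the nonzero Artinian
module $H^{t}_{\m}(P_{x})$ is $\deg x+c$, with $c$ independent of $x$. Let
$M\neq 0$ be a finitely generated $N$-graded module. We claim that
\begin{equation}\label{AB}
\pd M+\depth M=t.
\end{equation}
This is clear if $M$ is projective. Otherwise, let $P\to P''$ be the last map
in the minimal resolution of $M$. A summand $P_{y}$ of $P$ is mapped into a sum
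of modules $P_{z}$ with $z<y$, and $H^{t}_{\m}(P_{z})$ vanishes in degree
$\deg y+c$. So the induced map on $H^{t}_{\m}$ is not injective, and the
cokernel of $P\to P''$ has depth $t-1$. Each further step of the resolution
lowers the depth by exactly one, which proves (\ref{AB}). Taking $M=L_{x}$
gives $p=t\leq d$.

To see that $p\geq d$, we construct for $0\leq j\leq d$ a finitely generated
$\mathbb{Z}$-graded module $M$ such that $\Ext^{j}_{\Lambda}(M,\Lambda)$ is
nonzero and has dimension at least $d-j$ over $A$. For $j=0$ take $M=\Lambda$.
Suppose $M$ is given for some $j<d$. The module $H^{0}_{\m}(M)$ is finite
dimensional over $K$, so we may factor it out. Then some homogeneous $f\in\m$
is regular on $M$, and
$\Ext^{j}_{\Lambda}(M,\Lambda)/f\Ext^{j}_{\Lambda}(M,\Lambda)$ embeds into
$\Ext^{j+1}_{\Lambda}(M/fM,\Lambda)$. Thus $M/fM$ works for $j+1$.

Therefore $p=t=d$. The assertions on right modules now follow from (\ref{AB}),
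and the argument for left modules is symmetric.
\end{proof}

For $1\leq i\leq n$ we write $x\leq_{i}y$ if $x\leq ay$ for some $a\in B_{i}$.
This is a preorder on $X$ that is implied by $\leq$. An element $g\in G$ carries
$\leq_{i}$ to $\leq_{\sigma_{g}(i)}$. Since $v_{i}$ is bounded below on
$E(x,y)$, we have
\begin{equation}\label{bounded}
ax\not\leq_{i}y\quad\mbox{whenever $a\in N$ and $v_{i}(a)$ is sufficiently
large.}
\end{equation}

\begin{proposition}\label{duality}
Assume that $K[S]$ has finite global dimension. Then there is a
$G$-equivariant surjection $\nu\colon X\to X$ with the following properties.
\begin{enumerate}
\item $y\leq\nu x$ if and only if $x\not\leq_{i}y$ for all $i$.
\item If $P_{y}$ occurs in the $j$-th term of the minimal resolution of $L_{x}$,
then $\nu y\leq x\leq y$. Moreover, $\nu y=x$ only if $j=d$. In particular,
$\nu x<x$.
\item For each $i$ the preorder $\leq_{i}$ is total, its classes form a chain
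isomorphic to $\mathbb{Z}$, and the class of $\nu x$ immediately precedes the
class of $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
For an $A$-module $M$, the module $H^{d}_{\m}(M)$ is the cokernel of the map
$\bigoplus_{i}M[B_{i}^{-1}]\to M\otimes_{A}K[N]$; see
\cite[Theorem~6.2.5]{BrH}. The localization $P_{x}[B_{i}^{-1}]$ has basis
$\{y\mid x\leq_{i}y\}$, and $P_{x}\otimes_{A}K[N]$ has basis $X$. So
$H^{d}_{\m}(P_{x})$ has basis
$$Y(x)=\{y\in X\mid x\not\leq_{i}y\mbox{ for all }i\}.$$
The graded dual $D(P_{x})$ of $H^{d}_{\m}(P_{x})$ is a left $\Lambda$-module. It
is maximal Cohen--Macaulay, since $P_{x}$, and therefore $D(P_{x})$, is finitely
generated and free over a graded Noether normalization of $A$. By
Proposition~\ref{CM} it is projective. Its components have dimension at most
one, and any two points of $X$ have a common lower bound. Hence it is
indecomposable, that is, $D(P_{x})\cong P'_{\nu x}$ for a unique $\nu x\in X$.
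This proves (1). As $Y(gx)=gY(x)$, the map $\nu$ is $G$-equivariant. So it is
surjective, and $\deg\nu x-\deg x$ is constant.

Let $0\to T_{d}\to\cdots\to T_{0}\to L_{x}\to 0$ be the minimal resolution. All
$T_{j}$ have depth $d$, so local cohomology gives an exact sequence
$$0\to L_{x}\to H^{d}_{\m}(T_{d})\to\cdots\to H^{d}_{\m}(T_{0})\to 0.$$
Its graded dual is a projective resolution of the simple left module at $x$,
with $D(T_{j})$ in position $d-j$. This resolution is minimal, because $z<y$
implies $\deg\nu z<\deg\nu y$. So its summands $P'_{\nu y}$ satisfy
$\nu y\leq x$, with equality only in position zero. The inequality $x\leq y$ is
clear. Taking $j=0$ gives $\nu x<x$, and (2) follows.

Next we show that, for a fixed $i$,
\begin{equation}\label{local}
x\not\leq_{i}y\quad\Longleftrightarrow\quad y\leq_{i}\nu x.
\end{equation}
For $a\in B_{i}$ the elements $x$ and $ax$ are equivalent under $\leq_{i}$.
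Suppose $x\not\leq_{i}y$. By (\ref{bounded}), for large $l$ we have
$c_{i}^{l}x\not\leq_{j}y$ for every $j$. So (1) gives
$y\leq\nu(c_{i}^{l}x)=c_{i}^{l}\nu x$, and thus $y\leq_{i}\nu x$. Conversely,
suppose $y\leq a\nu x=\nu(ax)$ with $a\in B_{i}$. Then $ax\not\leq_{i}y$ by (1),
and so $x\not\leq_{i}y$.

Since $\nu x\leq x$, it follows from (\ref{local}) that $\leq_{i}$ is total and
that the class of $\nu x$ immediately precedes that of $x$. There is no largest
class, as $\nu$ is surjective. Write $\nu o=\delta^{-1}o$. Then $\delta\in S$ and
$\nu^{k}o=\delta^{-k}o$ for $k\geq 0$. Let $m=[G:H]$, and let $b\in B$ be the
image of $\delta^{m}$. For every $i$ we have $o\not\leq_{i}\nu^{m}o=b^{-1}o$, so
$v_{i}(b)>0$. By (\ref{bounded}), any given $y$ satisfies
$y\not\leq_{i}b^{-l}o=\nu^{ml}o$ for large $l$. By transitivity, for all $x$,
$y$ and $i$ we then have $\nu^{k}x\leq_{i}y$ for some $k$. So there are only
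finitely many classes between two given ones, and (3) follows.
\end{proof}

We can now state the main result. We write $\one=(1,\ldots,1)\in\mathbb{Z}^{n}$
and order $\mathbb{Z}^{n}$ componentwise. The group $\Sym_{n}$ acts on
$\mathbb{Z}^{n}$ by $(\sigma y)_{\sigma(j)}=y_{j}$. An atom of a monoid with
trivial unit group is an element different from $1$ that is not a product of
two such elements.

\begin{theorem}\label{main}
Let $S$ be a submonoid of a polycyclic-by-finite group such that $K[S]$ is
Noetherian and of finite global dimension. Let $G=SS^{-1}$, and let $d\geq 1$ be
the rank of $S$. Then there is a homomorphism
$$\varphi\colon G\to\mathbb{Z}^{n}\rtimes\Sym_{n},\qquad
\varphi(g)=(\pi(g),\sigma_{g}),$$
with the following properties.
\begin{enumerate}
\item $S=\{g\in G\mid\pi(g)\geq 0\}$ and $\U(S)=\{g\in G\mid\pi(g)=0\}$.
\item $S$ is generated by the elements $s$ with $\pi(s)\in\{0,1\}^{n}$, and
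$\pi(\delta)=\one$ for some $\delta\in S$.
\item $d\leq n\leq d+|Q|-1<d+3^{(d-1)^{2}}$.
\item $n=d$ if and only if $\pi$ is surjective.
\end{enumerate}
In particular, $\varphi(S)$ belongs to a finite list of monoids that depends
only on $d$.

If $\U(S)$ is trivial, then $S\cong\varphi(S)$ and $K[S]$ has global dimension
$d$. In this case $S$ has fewer than $2^{n}$ atoms, and it is defined by
relations between words of length at most $n$ in its atoms. It is of $I$-type
if and only if $n=d$.
\end{theorem}
\begin{proof}
By Proposition~\ref{duality}(3) there is, for each $i$, a unique surjection
$\pi_{i}\colon X\to\mathbb{Z}$ with $\pi_{i}(o)=0$ such that $x\leq_{i}y$ if and
only if $\pi_{i}(x)\leq\pi_{i}(y)$. Put $\pi=(\pi_{1},\ldots,\pi_{n})$. Then
$\pi(\nu x)=\pi(x)-\one$.

We first show that $\pi$ is an order embedding. It clearly preserves the order.
Suppose $\pi(z)\leq\pi(w)$, and write $w=\nu x$. Then $\pi_{i}(z)<\pi_{i}(x)$ for
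all $i$. So Proposition~\ref{duality}(1) gives $z\leq\nu x=w$, as desired.

Write $\pi(g)=\pi(go)$ for $g\in G$. The element $g$ induces an isomorphism from
the chain of $\leq_{i}$ to the chain of $\leq_{\sigma_{g}(i)}$, and every order
automorphism of $\mathbb{Z}$ is a translation. Hence
$$\pi(gx)=\pi(g)+\sigma_{g}\pi(x).$$
So $\varphi$ is a homomorphism, and (1) holds because $\pi$ is an order
embedding. On $N$ the map $\pi_{i}$ is a homomorphism that is nonnegative on $B$
and vanishes on $B_{i}$. It is nonzero, because $\pi(b)=m\one$ for the element
$b$ of the previous proof. So it is a positive multiple of $v_{i}$. In
particular, $\pi(N)$ has rank $d$.

The element $\delta$ of the previous proof satisfies $\pi(\delta)=\one$. By
Proposition~\ref{duality}(2),
\begin{equation}\label{cube}
\pi(y)\in\{0,1\}^{n}\quad\mbox{whenever $P_{y}$ occurs in the minimal
resolution of $L_{o}$.}
\end{equation}
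The first term of this resolution is the sum of the $P_{y}$ for which $y$
covers $o$. Induction on $\deg$ shows that $S$ is generated by $U$ and the
elements $s$ such that $so$ covers $o$. This proves (2).

To bound $n$, take any $y\in\mathbb{Z}^{n}$. Let $M_{y}$ be the right module
with basis $\{x\in X\mid\pi(x)\geq y\}$. It is a submodule of $P_{\nu^{l}o}$ for
large $l$. So it is finitely generated, and it has a finite projective
resolution. Let $\varepsilon_{x}$ be the alternating sum of the multiplicities
of $P_{x}$ in this resolution. Counting dimensions at a point $z\in X$, we find
that $\sum_{x\leq z}\varepsilon_{x}$ equals $1$ if $y\leq\pi(z)$ and equals $0$
otherwise.

Fix $i$ and $k\in\mathbb{Z}$, and choose $z$ with $\pi_{i}(z)=k$. Replacing $z$
by $c_{i}^{l}z$ leaves the $i$-th coordinate unchanged and makes all other
coordinates as large as we wish. Therefore $\sum_{\pi_{i}(x)\leq k}
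\varepsilon_{x}$ equals $1$ if $y_{i}\leq k$ and equals $0$ otherwise. Taking
differences in $k$, we obtain
\begin{equation}\label{moment}
\sum_{x\in X}\varepsilon_{x}\,f(\pi_{i}(x))=f(y_{i})
\end{equation}
for every $i$ and every function $f\colon\mathbb{Z}\to\mathbb{Q}$. In
particular, $y=\sum_{x}\varepsilon_{x}\pi(x)$. So $\pi(X)$ generates the group
$\mathbb{Z}^{n}$.

Let $V$ be the subspace of $\mathbb{Q}^{n}$ spanned by $\pi(N)$. It is stable
under all $\sigma_{g}$, so $G$ acts by affine maps on $\mathbb{Q}^{n}/V$. The
kernel of $G\to Q$ acts by translations. Its subgroup $H$ has finite index and
acts trivially, so the whole kernel acts trivially. The image of $\pi(X)$ in
$\mathbb{Q}^{n}/V$ is the orbit of $0$, and hence it has at most $|Q|$ points.
These points include $0$ and span a space of dimension $n-d$. Thus
$n-d\leq|Q|-1$. Together with (\ref{mink}), this proves (3).

If $\pi$ is surjective, then $\pi(N)$ has finite index in $\mathbb{Z}^{n}$, and so
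$n=d$. Conversely, let $n=d$. The cone of $B$ is then simplicial. Choose
nontrivial elements $a_{1},\ldots,a_{d}\in B$, one on each of its rays. As an
$A$-module, $M_{y}$ is a finite direct sum of modules whose bases have the form
$\{a\in N\mid v_{i}(a)\geq k_{i}\mbox{ for all }i\}$. Each of these is finitely
generated and free over $K[a_{1},\ldots,a_{d}]$. So $M_{y}$ is maximal
Cohen--Macaulay, and it is projective by Proposition~\ref{CM}. Its components
have dimension at most one, and any two points of $X$ have a common upper
bound. Hence $M_{y}=P_{x}$ for some $x$, and (\ref{moment}) gives $y=\pi(x)$.
This proves (4).

By (2), the monoid $\varphi(S)$ is generated by a subset of the finite set
$\{0,1\}^{n}\times\Sym_{n}$. By (3), there are only finitely many possibilities
for it once $d$ is fixed.

Finally, let $U$ be trivial. Then $\pi$ is injective on $G$, and $K[S]$ is
connected graded by $\deg$. Its global dimension is $d$ by (\ref{tor}) and
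Proposition~\ref{CM}. The atoms have distinct nonzero images in $\{0,1\}^{n}$.
The kernel of the map from the free algebra on the atoms onto $K[S]$ is a
$G$-graded ideal. It is generated by its components in those degrees $s$ in
which $\Tor_{2}^{K[S]}(K,K)$ is nonzero, and these components are spanned by
differences of words. By (\ref{tor}) and (\ref{cube}), such an $s$ satisfies
$\pi(s)\leq\one$. The function $\sum_{i}\pi_{i}$ is a homomorphism on $G$ and is
at least $1$ on each atom. So every word representing $s$ has length at most
$n$.

If $n=d$, then $S$ is of $I$-type by (1) and (4). Conversely, in a monoid of
$I$-type the cone of $B$ is an orthant, so that $n=d$.
\end{proof}

\section{Binomial algebras and maximal orders}

We call an algebra {\em binomial} if it is given by finitely many generators of
positive degree and homogeneous relations of the form $u=\lambda w$, where $u$
and $w$ are words and $0\neq\lambda\in K$. We assume that no generator is zero
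in the algebra. For a $2$-cocycle $\gamma$ on $G$ with values in $K^{*}$, we
denote by $K^{\gamma}[S]$ the twisted semigroup algebra.

\begin{corollary}\label{binomial}
For every $d\geq 1$ there is a finite set $\mathcal{S}_{d}$ of monoids,
independent of the field $K$, with the following properties.
\begin{enumerate}
\item Every right Noetherian binomial domain of global dimension $d$ is
isomorphic to $K^{\gamma}[S]$, for some $S\in\mathcal{S}_{d}$ and some cocycle
$\gamma$ on $SS^{-1}$. It has a binomial presentation in which all words have
length less than $d+3^{(d-1)^{2}}$.
\item Let $S$ be a finitely generated monoid defined by relations between words
of equal length. If $K[S]$ is Noetherian of global dimension $d$, then $S$ is
isomorphic to a member of $\mathcal{S}_{d}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\mathcal{S}_{d}$ be the finite list of Theorem~\ref{main}, and let $R$ be as
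in (1). Let $S$ be the monoid obtained from the presentation of $R$ by
replacing each $\lambda$ with $1$. Then $R$ is $S$-graded, and each component is
spanned by one word. Since $R$ is a domain, no word is zero in $R$ and $S$ is
cancellative. So $R=\bigoplus_{s\in S}K\overline{s}$. Clearly $S$ has trivial
units and satisfies the ascending chain condition on right ideals.

A right Noetherian connected graded algebra of finite global dimension has
finite Gelfand--Kirillov dimension \cite{SZ}. So $S$ has polynomial growth. By
Grigorchuk's theorem \cite{Gr}, a finitely generated cancellative semigroup of
polynomial growth has a nilpotent-by-finite group of quotients. Hence
$G=SS^{-1}$ is polycyclic-by-finite, and $K[S]$ is Noetherian. Inverting the
elements $\overline{s}$ turns $R$ into a twisted group algebra of $G$. So
$R=K^{\gamma}[S]$.

In the normalized bar complex of $R$, rescale each basis element
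$\overline{s_{1}}\otimes\cdots\otimes\overline{s_{j}}$ so that the product of its
factors becomes $\overline{s_{1}\cdots s_{j}}$. This identifies the complex with
that of $K[S]$. Hence $\Tor^{R}(K,K)\cong\Tor^{K[S]}(K,K)$ as $S$-graded spaces.
So $K[S]$ has global dimension $d$, and the minimal generators and relations of
$R$ lie in the same degrees as those of $K[S]$. Now Theorem~\ref{main} applies.

For (2), the algebra $K[S]$ has finite Gelfand--Kirillov dimension by
\cite{SZ}. A right Noetherian algebra of finite Gelfand--Kirillov dimension,
defined by semigroup relations that preserve length, satisfies a polynomial
identity \cite[Theorem~3.1]{GIJO}. A connected graded Noetherian PI algebra of
finite global dimension is a domain \cite{StZ}. So the proof of (1) applies to
$R=K[S]$.
\end{proof}

If $K$ is algebraically closed, then
$H^{2}(G,K^{*})=\operatorname{Hom}(H_{2}(G,\mathbb{Z}),K^{*})$ is a finite union
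of tori. So in each dimension the algebras in (1) lie in finitely many families
parametrized by tori.

We return to arbitrary unit groups. Recall that $S$ is a maximal order in $G$
if, for every ideal $I$ of $S$ and every $g\in G$, each of the inclusions
$gI\subseteq I$ and $Ig\subseteq I$ implies $g\in S$. A group is dihedral-free
if each of its infinite dihedral subgroups has a normalizer of infinite index.
We use the following result \cite[Theorem~2.2]{GJO2}. Suppose $P\cap H$ is
$G$-invariant for every minimal prime $P$ of $S$. Then $K[S]$ is a prime maximal
order if and only if $S$ is a maximal order, $G$ is dihedral-free and $G$ has no
nontrivial finite normal subgroup.

\begin{corollary}\label{maximal}
Let $S$ be as in Theorem~\ref{main}. Then $S$ is a maximal order, and $P\cap H$
is $G$-invariant for every minimal prime $P$ of $S$. Hence $K[S]$ is a prime
maximal order if and only if $G$ is dihedral-free and has no nontrivial finite
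normal subgroup.
\end{corollary}
\begin{proof}
Through $\varphi$, the group $G$ permutes the hyperplanes $y_{i}=k+\frac{1}{2}$,
$k\in\mathbb{Z}$, which we denote by $(i,k)$. Let $T$ be an orbit of
hyperplanes, and let $O$ be the orbit of the indices $i$ that occur in it. For
$i\in O$ the set $\{k\mid(i,k)\in T\}$ is periodic, and its density $\theta>0$
does not depend on $i$. For $y\in\mathbb{Z}^{n}$, let $\ell(y)$ be the signed
number of hyperplanes of $T$ between $0$ and $y$, minus
$\theta\sum_{i\in O}y_{i}$.

The map $g\mapsto\ell(\pi(g))$ is a homomorphism $G\to\mathbb{Q}$. It vanishes on
$H$, and hence on $G$. Now $\ell$ is a sum of functions of one coordinate each.
So (\ref{moment}) shows that $\ell$ vanishes on all of $\mathbb{Z}^{n}$.
Evaluating at the $i$-th basis vector, with $i\in O$, gives $\theta=1$. Thus
$T=O\times\mathbb{Z}$.

So for $i,j\in O$ some $g\in G$ maps $(j,0)$ to $(i,0)$. Multiply $g$ on the left
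by a preimage in $H$ of a high power of $c_{i}$. We obtain an element
$t_{ij}\in S$ with
$$\sigma_{t_{ij}}(j)=i\quad\mbox{and}\quad\pi_{i}(t_{ij})=0.$$

Let $I$ be an ideal of $S$, and put $\mu_{i}=\min\pi_{i}(I)$. The inclusions
$t_{ij}I\subseteq I$ show that $\mu_{i}$ is constant on each orbit $O$. If
$gI\subseteq I$, then $\pi_{i}(g)+\mu_{i}\geq\mu_{i}$ for all $i$, so $g\in S$.
Suppose $Ig\subseteq I$, and fix $j$. Choose $s_{0}\in I$ with
$\pi_{j}(s_{0})=\mu_{j}$. Put $i=\sigma_{s_{0}}^{-1}(j)$ and $s=s_{0}t_{ij}$. Then
$\sigma_{s}(j)=j$ and $\pi_{j}(s)=\mu_{j}$. Hence
$\mu_{j}\leq\pi_{j}(sg)=\mu_{j}+\pi_{j}(g)$, and again $g\in S$. So $S$ is a
maximal order.

For an orbit $O$, consider the ideal
$$P_{O}=\{s\in S\mid\pi_{i}(s)>0\mbox{ for all }i\in O\}.$$
Suppose $\pi_{k}(s)=\pi_{j}(s')=0$ with $k,j\in O$, and put
$i=\sigma_{s}^{-1}(k)$. Then $\pi_{k}(st_{ij}s')=0$. So $P_{O}$ is prime. The
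intersection of all the $P_{O}$ is $\delta S=S\delta$, and every ideal of $S$
contains a power of this ideal. So every minimal prime is one of the $P_{O}$.
Finally, $P_{O}\cap H$ consists of the elements of $S\cap H$ on which $v_{i}$ is
positive for all $i\in O$, and this set is $G$-invariant.
\end{proof}

For trivial units the bounds can be made sharp in small dimensions. If
$d\leq 2$, then $n=d$, and $S$ is of $I$-type. Let $d=3$. The algebra $K[S]$ is a
domain by \cite{StZ}, so $G$ is a Bieberbach group with holonomy group $Q$. By
the classification of flat $3$-manifolds \cite[Section~3.5]{Wolf}, either
$|Q|\leq 4$ or $Q$ is cyclic of order $6$. In the first case $n\leq 6$ by
Theorem~\ref{main}(3). In the second case $n\leq 8$, and $Q$ rotates a cross
section of the cone, permuting its $n$ sides freely. So $n=6$. By
Proposition~\ref{duality}(2), no minimal relation lies in degree $\delta$. Hence
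all minimal relations have length at most $5$, and the second monoid in
(\ref{examples}) shows that this cannot be improved.

The restriction to binomial relations in Corollary~\ref{binomial} is needed.
For $k\geq 2$, the algebra with the single relation $yx=xy+x^{k}$ is a graded
Noetherian domain of global dimension two.

Theorem~\ref{main} does not determine which monoids actually occur, and for
large $d$ the bound on $n$ is probably far from sharp. We know of no example
with $n>2d$. Nor do we know whether $G$ must be solvable when $\U(S)$ is
trivial, as it is for monoids of $I$-type (see \cite{book}).

\end{document}
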